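\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\hh}{\mathcal H}
\newcommand{\cc}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\et}{\text{\rm\'et}}

\title{Cap products and the top row of the\\ Bloch--Ogus spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pirutka's theorem that, over a field of cohomological dimension at most $d$, the groups $H^i(X,\hh^{n+d}(\mu_{l^r}^{\otimes j}))$ of a smooth projective variety $X$ of dimension $n$ depend only on its birational class. If $X$ and $Y$ are birational, cap product with the graph embeds their groups into the homology of the Gersten complex of $Y\times X$, and the two images coincide. The proof uses no alterations, no deformation to the normal cone and no composition of correspondences.
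\end{abstract}

\section{Introduction}

Fix a field $k$, a prime $l$ invertible in $k$ and an integer $r\geq 1$. Put $\La=\ZZ/l^r$ and $\La(j)=\mu_{l^r}^{\otimes j}$ for $j\in\ZZ$. Schemes are separated and of finite type over $k$. On any scheme $T$, singular or not, sheafifying $U\mapsto H^q_{\et}(U,\La(j))$ for the Zariski topology gives a sheaf $\hh^q_T(j)$. For $X$ smooth, the cohomology of these sheaves is the second page of the spectral sequence of Bloch and Ogus \cite{BO},
$$E_2^{i,q}=H^i(X,\hh^q(j))\Rightarrow H^{i+q}_{\et}(X,\La(j)).$$

Suppose that $\mathrm{cd}_l\,k\leq d$. Every finitely generated extension $F/k$ then satisfies (\cite{Se} II.4.2)
\begin{equation}\label{cd}
H^q(F,\La(j))=0\quad\text{for } q>d+\mathrm{trdeg}_kF.
\end{equation}
So if $\dim X=n$, there is nothing above the row $q=n+d$. Colliot-Th\'el\`ene and Voisin (\cite{CTV} 3.4) showed that this row is a birational invariant of smooth projective varieties over $\mathbb C$, and Pirutka (\cite{Pi}, Th\'eor\`eme 3.3) proved it over any such $k$. Both proofs compose the graph of a birational map with its transpose. This gives the diagonal plus a cycle lying over a divisor, and the divisor is then made smooth. Pirutka does so with Gabber's refinement of de Jong's theorem on alterations, and takes the calculus of correspondences from the work of Rost and D\'eglise. Binda, R\"ulling and Saito (\cite{BRS} \S10) later proved, over a perfect field, an invariance theorem for all reciprocity sheaves that vanish on finite separable extensions of the residue fields of non-generic points. It extends the case of top differential forms, due to Chatzistamatiou and R\"ulling \cite{CR}. Their proof first establishes a projective bundle formula, Gysin maps and an action of Chow correspondences compatible with composition.

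In this note we prove all of \cite{Pi}, Th\'eor\`eme 3.3, from the theorem of Bloch and Ogus, the elementary properties of Gersten complexes and the cup product of sheaf cohomology (Theorem \ref{main}). The further results of \cite{Pi} on finite fields are not considered. Section \ref{rappels} describes the cap product between the sheaves $\hh^q$ and the Gersten complex of a possibly singular scheme. This construction is due to Gillet \cite{Gi} in $K$-theory and to Barbieri-Viale (\cite{BV} \S4) in the present setting; we verify the few properties that we need. The proof itself is in section \ref{appl}. The use of the graph and of an error cycle over the exceptional locus comes from the papers cited above, and the formulation of the vanishing in terms of residue fields is that of \cite{BRS}. We simplify at two places. The error cycle acts through a map of sheaves which is visibly zero, so nothing has to be made smooth (Lemma \ref{zero}). The calculus of correspondences is replaced by one computation on the product of the singular graph with $X$ (Proposition \ref{image}).

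\section{Reminders on Gersten complexes and cap products}\label{rappels}

No hypothesis on the cohomological dimension of $k$ is made in this section. The symbol $\pm$ stands for a sign that depends only on the degrees involved. Its value will never matter.

\begin{enumerate}
\item \textbf{Values of sections.} For a field $F\supset k$ and a scheme $T$, put
$$H(F)=\bigoplus_{q,j}H^q(F,\La(j)),\qquad \hh_T=\bigoplus_{q,j}\hh^q_T(j).$$
These are a ring and a sheaf of rings, graded-commutative with respect to $q$. A section $s$ of $\hh_T$ defined near a point $x$ has a value $s(x)\in H(\kappa(x))$. For any morphism $f:T'\to T$, the value $(f^*s)(x')$ is the restriction of $s(f(x'))$ to $\kappa(x')$.

\item \textbf{Complexes and cycles.} Let $T_{(p)}$ be the set of points of $T$ whose closure has dimension $p$. The groups
$$C_p(T)=\bigoplus_{x\in T_{(p)}}H(\kappa(x))$$
form a complex $C(T)$ (\cite{Ro} 1.11, 2.5, 3.2, 3.3). The component of its differential from $x\in T_{(p)}$ to $y\in T_{(p-1)}$ is $\sum_v\mathrm{cores}_{\kappa(v)/\kappa(y)}\circ\partial_v$, where $v$ runs over the points above $y$ in the normalization of $\overline{\{x\}}$ and $\partial_v$ is the residue. This complex is the direct sum of the subcomplexes $C(T;e,j)$ with
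$$C_p(T;e,j)=\bigoplus_{x\in T_{(p)}}H^{p+e}(\kappa(x),\La(p+j)).$$
We write $A(T)$ and $A_p(T;e,j)$ for the homology groups.

\textit{Example.} A reduced closed subscheme $Z\subset T$ of pure dimension $p$ gives a chain $[Z]$, equal to $1\in\La$ at each generic point of $Z$. Its boundary is zero, since $H^{-1}=0$. The classes of the integral $Z$ of dimension $p$ generate $A_p(T;-p,-p)$.

\item \textbf{Direct and inverse images} (\cite{Ro} 3.4, 3.5, 4.1, 4.6). A proper morphism $f:T'\to T$ induces $f_*:C(T')\to C(T)$, which preserves $p$, $e$ and $j$. On $H(\kappa(x'))$ it is the corestriction if $\kappa(x')/\kappa(f(x'))$ is finite, and zero otherwise. A smooth morphism $f$ of constant relative dimension induces $f^*:C(T)\to C(T')$, by restriction from each point to the generic points of its fibre. These maps are functorial and commute with the differentials. Proper direct images commute with smooth inverse images in cartesian squares.

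\item\label{loc} \textbf{Localization and homotopy.} For $E\subset T$ closed, the sequence
$$0\to C(E)\to C(T)\to C(T\setminus E)\to 0$$
is exact by definition. For every $T$, inverse image gives isomorphisms (\cite{Ro} 8.6)
$$A_{p-N}(T;e+N,j+N)\simeq A_p(\Aff^N_T;e,j).$$

\item \textbf{Cap products.} The rule $U\mapsto C(U)$ is a bounded complex $\cc_T$ of flasque sheaves on $T$, with $C_p$ in cohomological degree $-p$. Its hypercohomology is therefore $A(T)$. Let $\hh_T$ act on it on the right, point by point:
$$(c_x)_x\cdot s=(c_x\cup s(x))_x .$$

The differential is $\hh_T$-linear. Indeed, take $x,y,v$ as in 2, a section $s$ defined near $y$, and $c\in H(\kappa(x))$. Over the completion at $v$ we have $c=c_0+(t)\cup c_1$, where $t$ is a uniformizer, $c_0$ and $c_1$ are unramified and $c_1$ specializes to $\partial_vc$ (\cite{GMS}, Part I, \S7). The class $s(x)$ is unramified at $v$ and specializes to $s(y)_{\kappa(v)}$. Hence $\partial_v(c\cup s(x))=\partial_vc\cup s(y)_{\kappa(v)}$, and one concludes with the formula
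\begin{equation}\label{cores}
\mathrm{cores}(c'\cup\mathrm{res}\,c'')=\mathrm{cores}(c')\cup c''.
\end{equation}

For any sheaf of rings $\mathcal R$, cup product makes the hypercohomology of a bounded complex of right $\mathcal R$-modules a right module over the cohomology ring of $\mathcal R$. This is natural for linear maps of complexes and for inverse images (\cite{Go} II.6, \cite{St} Tag 0FKU). Thus $A(T)$ is a right $H^*(T,\hh_T)$-module, with products
$$A_p(T;e,j)\times H^i(T,\hh^q(j'))\to A_{p-i}(T;e+q,j+j'),\quad(\alpha,a)\mapsto\alpha\cdot a.$$
For any morphism $f:T\to S$, the complex of $\hh_S$-modules $f_*\cc_T$ is flasque and has global sections $C(T)$. By naturality, the action of $a\in H^*(S,\hh_S)$ on its hypercohomology $A(T)$ is $\alpha\mapsto\alpha\cdot f^*a$.

\item \textbf{Three rules.} For $f:T'\to T$ and homogeneous classes we have
\begin{align}
f_*(\alpha'\cdot f^*a)&=f_*\alpha'\cdot a &&\text{if $f$ is proper},\label{push}\\
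f^*(\alpha\cdot a)&=\pm f^*\alpha\cdot f^*a &&\text{if $f$ is smooth as in 3},\label{pull}\\
(\alpha\cdot a)\cdot b&=\pm(\alpha\cdot b)\cdot a.\label{comm}
\end{align}
The first holds because the direct image $f_*\cc_{T'}\to\cc_T$ is $\hh_T$-linear, by (\ref{cores}). The second holds because the inverse image $\cc_T\to f_*\cc_{T'}$ is $\hh_T$-linear, restriction being multiplicative. Its sign comes from the shift of degree, and is $+$ for an open immersion. The third is the associativity and graded commutativity of cup products.

\item\label{cycle} \textbf{Cap product with a cycle.} Let $f:T\to S$ be any morphism and let $Z\subset T$ be closed, reduced, of pure dimension $p$. As $[Z]$ has no boundary,
\begin{equation}\label{eval}
\hh_S[p]\longrightarrow f_*\cc_T,\qquad s\longmapsto [Z]\cdot f^*s
\end{equation}
is a map of complexes of $\hh_S$-modules. Concretely, it evaluates $f^*s$ at the generic points of $Z$. It sends $1$ to $[Z]$, so by linearity it induces $a\mapsto\pm[Z]\cdot f^*a$ on cohomology.

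\item \textbf{The theorem of Bloch and Ogus.} Let $X$ be smooth of pure dimension $n$. Evaluation at the generic points is a quasi-isomorphism $\hh_X[n]\to\cc_X$ (\cite{BO} 4.2; see \cite{CTHK} and \cite{Ro} 6.1 for an arbitrary ground field). This is the map (\ref{eval}) for $Z=T=S=X$. Hence, for all $i,q,j\in\ZZ$,
\begin{equation}\label{BO}
H^i(X,\hh^q(j))\xrightarrow{\ \sim\ }A_{n-i}(X;q-n,j-n),\qquad a\longmapsto[X]\cdot a.
\end{equation}
\end{enumerate}

\section{Application to the top row}\label{appl}

From now on $\mathrm{cd}_l\,k\leq d$. This holds in particular if $\mathrm{cd}\,k\leq d$.

\begin{lem}\label{zero}
Let $f:T\to X$ be a morphism of schemes and let $Z\subset T$ be an integral closed subscheme with $\dim\overline{f(Z)}<n$. Then $[Z]\cdot f^*a=0$ for all $a\in H^i(X,\hh^{n+d}(j))$.
\end{lem}

\begin{proof}
Let $z$ be the generic point of $Z$. By (\ref{cd}), every section of $\hh_X^{n+d}(j)$ defined near $f(z)$ has value zero at $f(z)$, so its inverse image has value zero at $z$. Thus the map of sheaves (\ref{eval}) vanishes on $\hh_X^{n+d}(j)$, and so does the map that it induces on cohomology.
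\end{proof}

\begin{rem}
The singularities of $Z$ and of its image play no role here. The corresponding step of \cite{Pi}, Lemme 3.1, is the one that uses an alteration.
\end{rem}

\begin{prop}\label{image}
Let $X$ and $Y$ be smooth, proper and integral, of dimension $n$. Let $\Gamma\subset Y\times X$ be the closure of the graph of a birational map, and let $\pi_X,\pi_Y$ be the projections of $Y\times X$. Then the homomorphisms
\begin{align*}
u_X&:H^i(X,\hh^{n+d}(j))\to A(Y\times X),& a&\mapsto[\Gamma]\cdot\pi_X^*a,\\
u_Y&:H^i(Y,\hh^{n+d}(j))\to A(Y\times X),& b&\mapsto[\Gamma]\cdot\pi_Y^*b
\end{align*}
are injective and have the same image.
\end{prop}

\begin{proof}
We have $\pi_{X*}[\Gamma]=[X]$, so $\pi_{X*}u_X(a)=[X]\cdot a$ by (\ref{push}). Hence $u_X$ is injective by (\ref{BO}). By symmetry, it remains to show that each $u_X(a)$ lies in the image of $u_Y$.

Let $f:\Gamma\to X$ and $g:\Gamma\to Y$ be the projections. Apply (\ref{BO}) to the smooth schemes $Y$ and $Y\times X$. It gives $b\in H^i(Y,\hh^{n+d}(j))$ and $\gamma\in H^n(Y\times X,\hh^n(n))$ such that
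$$[Y]\cdot b=g_*([\Gamma]\cdot f^*a),\qquad [Y\times X]\cdot\gamma=[\Gamma].$$
We will prove that $u_X(a)=\pm u_Y(b)$. Put $T=\Gamma\times X$ and consider the cartesian square
$$\begin{CD}
T @>{h=g\times\mathrm{id}}>> Y\times X\\
@V{\rho}VV @VV{\pi_Y}V\\
\Gamma @>{g}>> Y,
\end{CD}$$
whose horizontal maps are proper and whose vertical maps are the smooth first projections. Put $a'=(f\rho)^*a$. Apply $\pi_Y^*$ to the equation defining $b$. Since $\pi_Y^*g_*=h_*\rho^*$, rule (\ref{pull}) gives
\begin{equation}\label{A}
h_*([T]\cdot a')=\pm[Y\times X]\cdot\pi_Y^*b.
\end{equation}

Let $\Sigma\subset T$ be the image of the section $\sigma=(\mathrm{id},f):\Gamma\to T$. The composite $h\sigma$ is the inclusion of $\Gamma$ in $Y\times X$, and $\sigma^*a'=f^*a=(h\sigma)^*\pi_X^*a$. Rule (\ref{push}), for $h\sigma$ and then for $\sigma$, gives
\begin{equation}\label{B}
u_X(a)=h_*\sigma_*([\Gamma]\cdot\sigma^*a')=h_*([\Sigma]\cdot a').
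\end{equation}

Let $V\subset Y$ be a dense open set over which $g$ is an isomorphism, and let $E=\Gamma\setminus g^{-1}(V)$. The map $h$ identifies $g^{-1}(V)\times X$ with the open set $V\times X$ of $Y\times X$, and on these open sets it identifies $\Sigma$ with $\Gamma$. By (\ref{pull}) and the definition of $\gamma$, the class
$$[T]\cdot h^*\gamma-[\Sigma]\ \in\ A_n(T;-n,-n)$$
therefore restricts to zero on $g^{-1}(V)\times X$. By localization, it is a linear combination of classes $[Z]$ with $Z\subset E\times X$ integral. For such $Z$ we have $f\rho(Z)\subset f(E)$, and $\dim E<n$. So $[Z]\cdot a'=0$ by Lemma \ref{zero}, and
\begin{equation}\label{C}
[\Sigma]\cdot a'=([T]\cdot h^*\gamma)\cdot a'.
\end{equation}

Putting these together,
\begin{align*}
u_X(a)&=h_*\big(([T]\cdot h^*\gamma)\cdot a'\big)&&\text{by (\ref{B}) and (\ref{C})}\\
&=\pm\, h_*([T]\cdot a')\cdot\gamma&&\text{by (\ref{comm}) and (\ref{push})}\\
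&=\pm\,([Y\times X]\cdot\gamma)\cdot\pi_Y^*b&&\text{by (\ref{A}) and (\ref{comm})}\\
&=\pm\, u_Y(b).&&\qedhere
\end{align*}
\end{proof}

\begin{theo}[\cite{Pi}, Th\'eor\`eme 3.3]\label{main}
Let $l$ be invertible in $k$, assume $\mathrm{cd}_l\,k\leq d$, and let $i,j\in\ZZ$. If $X$ and $Y$ are birational smooth proper integral $k$-varieties of dimension $n$, then
$$H^i(X,\hh^{n+d}(\mu_{l^r}^{\otimes j}))\simeq H^i(Y,\hh^{n+d}(\mu_{l^r}^{\otimes j})).$$
The following also hold.
\begin{itemize}
\item[(i)] If $X$ is smooth of pure dimension $n$, not necessarily proper, then
$$H^i(X,\hh^{n+d}(j))\simeq H^{i+N}(\PP^N_X,\hh^{n+N+d}(j+N)).$$
\item[(ii)] The group $H^i(\PP^N_k,\hh^{N+d}(j))$ is zero for $i\neq N$, and is isomorphic to $H^d(k,\La(j-N))$ for $i=N$.
\item[(iii)] Let $X$ and $Y$ be smooth, proper and integral, of dimensions $n_X$ and $n_Y$. If $X\times\PP^{N_X}$ is birational to $Y\times\PP^{N_Y}$ for some $N_X,N_Y$, then
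$$H^i(X,\hh^{n_X+d}(j))\simeq H^{i+n_Y-n_X}(Y,\hh^{n_Y+d}(j+n_Y-n_X)).$$
\end{itemize}
\end{theo}

\begin{proof}
The first isomorphism is $u_Y^{-1}\circ u_X$, by Proposition \ref{image}.

For (i) we apply the localization argument of \cite{Pi} directly to a hyperplane. Let $m\geq1$. The complex $C(X;d+m,j')$ is zero for all $j'$, by (\ref{cd}). By homotopy invariance, $C(\Aff^m_X;d,j-n)$ is then acyclic. Hence the inclusion $\PP^{m-1}_X\subset\PP^m_X$ induces isomorphisms on the groups $A_p(-\,;d,j-n)$. Taking $m=1,\dots,N$, we get
$$A_{n-i}(X;d,j-n)\simeq A_{n-i}(\PP^N_X;d,j-n).$$
By (\ref{BO}), these are the two groups in (i).

Statement (ii) is (i) for $X=\mathrm{Spec}\,k$, with $(i-N,j-N)$ in place of $(i,j)$.

For (iii), put $n=n_X+N_X=n_Y+N_Y$. Using (i), birational invariance and (i) again,
\begin{align*}
H^i(X,\hh^{n_X+d}(j))&\simeq H^{i+N_X}(X\times\PP^{N_X},\hh^{n+d}(j+N_X))\\
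&\simeq H^{i+N_X}(Y\times\PP^{N_Y},\hh^{n+d}(j+N_X))\\
&\simeq H^{i+N_X-N_Y}(Y,\hh^{n_Y+d}(j+N_X-N_Y)),
\end{align*}
and $N_X-N_Y=n_Y-n_X$.
\end{proof}

\end{document}
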